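# Sharp error asymptotics for weighted particle approximations of quasilinear non-conservative PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Cavil, Oudjane and Russo introduced a system of $N$ weighted particles, interacting through a mollifier of width $\varepsilon$, to approximate quasilinear non-conservative parabolic equations. They proved propagation of chaos for fixed $\varepsilon$ and left the limit $\varepsilon\to0$ open. We settle this limit for smooth, uniformly parabolic equations whose diffusion matrix, drift and reaction rate all depend on the solution. The mean integrated squared error is $O(\varepsilon^4+1/(N\varepsilon^d))$ as soon as $N\varepsilon^d\ge C(\log N)^3$, and we compute the leading constant of both terms. Earlier results for density-dependent diffusion required $\varepsilon$ to decay logarithmically in $N$, even in the conservative case.

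## 1. Introduction

### 1.1 The problem

Let $\Phi,g,\Lambda$ be functions of $(t,x,z)\in[0,T]\times\mathbb R^d\times\mathbb R$, with values in $\mathbb R^{d\times d'}$, $\mathbb R^d$ and $\mathbb R$. Put $a=\frac12\Phi\Phi^{\mathsf T}$ and consider

$$
\partial_tv=\sum_{i,j}\partial_{ij}\big(a_{ij}(t,x,v)v\big)-\operatorname{div}\big(g(t,x,v)v\big)+\Lambda(t,x,v)v,\qquad v(0)=v_0, \tag{1}
$$

where $v_0$ is a probability density. Let $K_\varepsilon=\varepsilon^{-d}K(\cdot/\varepsilon)$ be a mollifier. The particle system of [1] is

$$
\begin{aligned}
dX^i_t&=\Phi(t,X^i_t,u_t(X^i_t))\,dW^i_t+g(t,X^i_t,u_t(X^i_t))\,dt,\\
w^i_t&=\exp\int_0^t\Lambda(s,X^i_s,u_s(X^i_s))\,ds,\qquad
\mu_t=\frac1N\sum_{i=1}^Nw^i_t\delta_{X^i_t},\qquad u_t=K_\varepsilon*\mu_t .
\end{aligned}\tag{2}
$$

The $X_0^i$ have density $v_0$, the $W^i$ are Brownian motions, and all are independent. For fixed $\varepsilon$, the mean-field equation of (2) is

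$$
\begin{aligned}
dY^\varepsilon_t&=\Phi(t,Y^\varepsilon_t,u^\varepsilon_t(Y^\varepsilon_t))\,dW_t+g(t,Y^\varepsilon_t,u^\varepsilon_t(Y^\varepsilon_t))\,dt,\qquad Y^\varepsilon_0\sim v_0,\\
u^\varepsilon_t(x)&=\mathbb E\Big[K_\varepsilon(x-Y^\varepsilon_t)\exp\int_0^t\Lambda(s,Y^\varepsilon_s,u^\varepsilon_s(Y^\varepsilon_s))\,ds\Big].
\end{aligned}\tag{3}
$$

### 1.2 Best previous results

**The non-conservative problem.** For bounded Lipschitz coefficients, $K\ge0$ and $v_0$ with a second moment, [1, Theorem 3.10] shows that (3) is well posed. Its main approximation result [1, Theorem 7.1] (see also [2]) gives
$$\mathbb E\|u_t-u^\varepsilon_t\|_2^2\le C(\varepsilon)/N .$$
The constant produced by the proof grows at least exponentially in a negative power of $\varepsilon$. Whether $u^\varepsilon\to v$ is left open. Simulations in [1, Section 8.2] suggest a squared bias of order $\varepsilon^4$ and a variance of order $1/(N\varepsilon^d)$. Convergence to the PDE was later proved in the semilinear case, where $\Phi$ and $g$ do not depend on the solution, for $\varepsilon(N)\to0$ slowly enough [3]. See the survey [4].

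**Density-dependent diffusion with $\Lambda=0$.** Jourdain and Méléard [5] proved convergence for smooth non-degenerate data under the scaling $\varepsilon^{-2(d+1)}\le c\log N$. The resulting rates are powers of $\log N$. Chen, Daus, Holzinger and Jüngel [6] treat cross-diffusion systems under logarithmic scaling and a smallness condition. Huber's recent fluctuation theorem [7] has the same restrictions.

**Other types of interaction.** Algebraic scalings are known when the density acts through the drift [8, 9, 10, 11]. For such a model, convergence to the porous medium equation was recently obtained in the whole range $N\varepsilon^d\to\infty$ [12]. Bol and Chen [13] reach an algebraic scaling for a diffusion coefficient that depends on a nonlocal potential of the density. These works do not cover a diffusion coefficient that depends on the local density.

### 1.3 Assumptions and results

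Write (1) as $\partial_tv=\sum_{|\alpha|\le2}\partial^\alpha(c_\alpha(v)v)$, where $c_\alpha(f)$ means $c_\alpha(t,x,f(t,x))$. Thus $c_0=\Lambda$, $c_{e_j}=-g_j$ and $\sum_{|\alpha|=2}c_\alpha\xi^\alpha=\xi\cdot a\xi$. Set
$$A_\alpha=c_\alpha(v),\qquad B_\alpha=v\,(\partial_zc_\alpha)(v),\qquad A=a(v),\qquad B=v\,(\partial_za)(v).$$
We use $\hat K(\xi)=\int e^{-i\xi\cdot y}K(y)\,dy$ and assume the following throughout.

- **(A1)** $\Phi,g,\Lambda$ are smooth and bounded, with bounded derivatives of all orders. Equation (1) has a solution $v$ that belongs to $C^1([0,T];H^k(\mathbb R^d))$ for every $k$.
- **(A2)** $K$ is a real, even Schwartz function with $\int K=1$. The even integer $\ell\ge2$ satisfies $\int y^\beta K(y)\,dy=0$ for $0<|\beta|<\ell$. (The value $\ell=2$ is always allowed.)
- **(A3)** There is $\lambda>0$ such that $A(t,x)+\hat K(\xi)B(t,x)\ge\lambda I$ for all $t,x,\xi$.

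If $0\le\hat K\le1$, as for the Gaussian kernel used in [1], then (A3) is equivalent to $A\ge\lambda I$ and $A+B\ge\lambda I$. It then says only that the noise is non-degenerate and that (1) is uniformly parabolic. No smallness is assumed.

The solution in (A1) exists for every $T$, and is nonnegative, if $v_0\in\bigcap_kH^k$ and both $a$ and $a+z\partial_za$ are at least $\lambda I$ for $z\ge0$. This is classical and is not used below. After modifying $a$ for $z<0$, one obtains a bounded classical solution from [17, Chapter V, Theorem 8.1] and smoothness from Schauder estimates. The maximum principle and energy estimates then apply to (1) read as a linear equation.

To describe the bias, let $Q=\sum_{|\beta|=\ell}\frac1{\beta!}\big(\int y^\beta K\big)\partial^\beta$, and define $v^{(1)}$ and $b$ by

$$
\partial_tv^{(1)}=\sum_{|\alpha|\le2}\partial^\alpha\big((A_\alpha+B_\alpha)v^{(1)}+B_\alpha Qv\big),\quad v^{(1)}(0)=0,\qquad b=v^{(1)}+Qv. \tag{4}
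$$

This linear equation is uniformly parabolic, by (A3) at $\xi=0$. Hence $v^{(1)}\in C^1([0,T];H^k)$ for all $k$.

Let $(Y^i,V^i)$ be the i.i.d. pairs obtained from the equations for $(X^i,w^i)$ in (2) by replacing $u$ with $v$, keeping $X^i_0$ and $W^i$. Put
$$\eta=(N\varepsilon^d)^{-1/2},\qquad L=\log(1/\varepsilon).$$

**Theorem 1 (error bounds).** For each $q\ge4$ there are $\varepsilon_0,C_0,C>0$ such that the following holds whenever $N\ge2$, $\varepsilon\le\varepsilon_0$ and

$$
N\varepsilon^d\ge C_0L^2\log N. \tag{5}
$$

(a) With probability at least $1-N^{-q}$,
$$\sup_{t\le T}\|u_t-v_t\|_\infty\le C\big(\varepsilon^\ell+\eta\sqrt{\log N}\big).$$

(b) We have $\sup_{t\le T}\mathbb E\|u_t-v_t-\varepsilon^\ell b_t\|_2^2\le C(\eta^2+\varepsilon^{2\ell+4})$. In particular,
$$\sup_{t\le T}\mathbb E\|u_t-v_t\|_2^2\le C\Big(\varepsilon^{2\ell}+\frac1{N\varepsilon^d}\Big).$$

(c) For every $i\le N$,
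$$\mathbb E\sup_{t\le T}\big(|X^i_t-Y^i_t|^2+|w^i_t-V^i_t|^2\big)\le C\Big(\varepsilon^{2\ell}+\frac1{N\varepsilon^d}\Big).$$

**Theorem 2 (exact asymptotics).** Suppose $\varepsilon=\varepsilon_N\to0$ and $N\varepsilon^d/(L^2\log N)\to\infty$. For every $t\in(0,T]$,
$$\mathbb E\|u_t-v_t\|_2^2=\varepsilon^{2\ell}\|b_t\|_2^2+\frac{\sigma_t^2}{N\varepsilon^d}+o\Big(\varepsilon^{2\ell}+\frac1{N\varepsilon^d}\Big),$$
where

$$
\sigma_t^2=\mathbb E\left[(V^1_t)^2\int_{\mathbb R^d}\hat K(\xi)^2\,\frac{\xi\cdot A(t,Y^1_t)\xi}{\xi\cdot\big(A(t,Y^1_t)+\hat K(\xi)B(t,Y^1_t)\big)\xi}\,\frac{d\xi}{(2\pi)^d}\right]\in(0,\infty). \tag{6}
$$

**Theorem 3 (removing the regularization).** For small $\varepsilon$, any solution of (3) satisfies
$$\sup_{t\le T}\|u^\varepsilon_t-v_t-\varepsilon^\ell b_t\|_p\le C\varepsilon^{\ell+2},\qquad 2\le p\le\infty .$$

### 1.4 What is new

1. Under (A1)–(A3), Theorem 3 answers the convergence question of [1]. With $\ell=2$, Theorems 1 and 2 establish the two error orders suggested by its simulations.

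2. Condition (5) allows $\varepsilon=N^{-\beta/d}$ for **every** $\beta\in(0,1)$. To my knowledge, no algebraic scaling was known for this model, even for $\Lambda=0$. The range is optimal up to logarithms: if $K\ge0$, the diagonal terms give $\|u_t\|_2^2\ge c/(N\varepsilon^d)$, so the error diverges when $N\varepsilon^d\to0$.

3. With $\varepsilon=N^{-1/(d+2\ell)}$, the mean integrated squared error has exact order $N^{-2\ell/(d+2\ell)}$. For the Gaussian kernel this is $N^{-4/(d+4)}$. Taking $\hat K(\xi)=e^{-|\xi|^\ell}$ with $\ell$ large gives $O(N^{-1+\gamma})$ in (b) and (c), for any prescribed $\gamma>0$.

4. The variance constant differs from that of independent samples. A kernel estimator built from the $(Y^i,V^i)$ has constant $\mathbb E[(V_t^1)^2]\|K\|_2^2$. Formula (6) agrees with this when $B=0$. It is strictly smaller when $\hat K\ge0$ and $B(t,Y^1_t)$ is almost surely positive definite.

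Our hypotheses are stronger than those of the fixed-$\varepsilon$ theorem in [1]. We do not treat time discretization, or degenerate equations such as the porous medium example simulated there.

**Method.** We estimate the mollified empirical measure through a Duhamel formula, as in the semigroup approach of [14, 9], and we freeze coefficients as in Schauder theory. Stopping-time arguments are also common in this subject; see for instance [13].

The difficulty here is the second-order term $\sum\partial_{ij}[(a_{ij}(u)-a_{ij}(v))(\mu-v)]$. We measure $\mu-v$ in a negative Sobolev norm adapted to the scale $\varepsilon$. In this norm the product is quadratically small, and the two derivatives cost only a factor $L$.

## 2. Three tools

From now on $\varepsilon\le1/e$. Constants $c,C$ depend only on $d$, $T$ and the data in (A1)–(A3). They never depend on $N$, $\varepsilon$, or the parameters $p,r,\delta$ introduced below. From Proposition 6 onward they may depend on $q$.

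In the variables $(X^i,\log w^i)$, system (2) has bounded, locally Lipschitz coefficients. It therefore has a unique strong solution, which is exchangeable, and $c\le w^i_t\le C$. By Sobolev embedding, $A_\alpha$ and $B_\alpha$ are Lipschitz in $(t,x)$ and have bounded spatial derivatives of all orders.

### 2.1 An approximate solution

Put
$$\bar v=v+\varepsilon^\ell v^{(1)},\qquad \bar u=K_\varepsilon*\bar v,\qquad f=\sum_{|\alpha|\le2}\partial^\alpha(c_\alpha(\bar u)\bar v)-\partial_t\bar v .$$
Odd moments of $K$ vanish. Taylor's formula therefore gives $K_\varepsilon*\varphi=\varphi+\varepsilon^\ell Q\varphi+O(\varepsilon^{\ell+2})$ in every $H^k$, for $\varphi\in\bigcap_k H^k$. Since $2\ell\ge\ell+2$, it follows that $\bar u=v+\varepsilon^\ell b+O(\varepsilon^{\ell+2})$ and
$$c_\alpha(\bar u)\bar v=A_\alpha v+\varepsilon^\ell(A_\alpha v^{(1)}+B_\alpha b)+O(\varepsilon^{\ell+2})$$
in every $H^k$. By (1) and (4),

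$$
\sup_{t\le T}\big(\|\bar u_t-v_t-\varepsilon^\ell b_t\|_{H^k}+\|f_t\|_{H^k}\big)\le C_k\varepsilon^{\ell+2}. \tag{7}
$$

The same bound holds in $L^p$, uniformly in $p\in[2,\infty]$.

### 2.2 Negative norms at scale $r$

Define
$$P(\zeta)=\prod_{j=1}^d(1-\zeta_j^2)^2,\qquad J(y)=\prod_{j=1}^d\tfrac14(1+|y_j|)e^{-|y_j|},$$
$$\kappa=P(\partial)K,\qquad \theta(y)=(1+|y|)^{-d-1}.$$
For the kernels $J,\kappa,\theta$, a subscript denotes rescaling: $J_r=r^{-d}J(\cdot/r)$, and so on. We have
$$P(r\partial)J_r=\delta_0,\qquad K_\varepsilon=\kappa_\varepsilon*J_\varepsilon .$$
The function $J$ is $C^2$, and its derivatives up to order two decay exponentially. The derivatives up to order four of each one-dimensional factor are finite measures. Consequently, if a polynomial $\Pi$ has degree at most four in each variable, then $\Pi(r\partial)J_r$ is a finite measure whose total variation does not depend on $r$.

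Let $\nu$ be the sum of a finite signed measure and an $L^2$ function. For $r\ge\varepsilon$, the polynomial $\Pi(\zeta)=P(\varepsilon\zeta/r)$ has bounded coefficients, and $J_r=(P(\varepsilon\partial)J_r)*J_\varepsilon$. Therefore

$$
\|J_r*\nu\|_p\le C\|J_\varepsilon*\nu\|_p\qquad(r\ge\varepsilon). \tag{8}
$$

For a smooth function $m$, put $[m]_r=\sum_{|\beta|\le4d}r^{|\beta|}\|\partial^\beta m\|_\infty$.

**Lemma 1.** For $m\in C_b^\infty$, $0<r\le1$ and $2\le p\le\infty$,
$$\|J_r*(m\nu)\|_p\le C[m]_r\|J_r*\nu\|_p,\qquad \|J_r*(m\nu)-m\,(J_r*\nu)\|_p\le Cr[m]_1\|J_r*\nu\|_p .$$

*Proof.* Let $h=J_r*\nu$, so that $\nu=P(r\partial)h$. The Leibniz formula gives, in distributions,
$$m\,P(r\partial)h=\sum_{|\beta|\le 4d}\frac{(-1)^{|\beta|}}{\beta!}\,P^{(\beta)}(r\partial)\big[r^{|\beta|}(\partial^\beta m)h\big].$$
Convolve with $J_r$. The term $\beta=0$ becomes $mh$. Every other term is the convolution of $r^{|\beta|}(\partial^\beta m)h$ with a measure of bounded total variation. Young's inequality gives both claims. ∎

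We also need the elementary bounds

$$
\theta_r*\theta_s\le C\theta_{r+s},\qquad \theta_r^2\le r^{-d}\theta_r,\qquad \theta_r\le C\,\theta_r*J_\varepsilon\ \ (r\ge\varepsilon). \tag{9}
$$

For the first, the convolution at $y$ is at most $C(r+s)^{-d}$. It is also at most $C(r+s)|y|^{-d-1}$, because one of the two arguments has length at least $|y|/2$. The second is immediate. For the third, use $\theta_r(y-y')\ge c\,\theta_r(y)$ for $|y'|\le\varepsilon$.

### 2.3 The frozen kernel

For fixed $(t,x)$ and $\tau>0$, let $G^{t,x}_\tau$ be the Schwartz function with Fourier transform
$$\exp\big(-\tau\,\xi\cdot(A(t,x)+\hat K(\varepsilon\xi)B(t,x))\xi\big).$$
It has integral one and solves

$$
\partial_\tau G^{t,x}_\tau=\sum_{|\alpha|=2}\partial^\alpha\big(A_\alpha(t,x)G^{t,x}_\tau+B_\alpha(t,x)K_\varepsilon*G^{t,x}_\tau\big). \tag{10}
$$

Derivatives and convolutions never act on the frozen parameters $(t,x)$.

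**Lemma 2.** For every multi-index $\alpha$, uniformly in $t,x,\varepsilon,\tau$,
$$|\partial^\alpha G^{t,x}_\tau(y)|\le C_\alpha\,\tau^{-(d+|\alpha|)/2}\big(1+|y|/\sqrt\tau\big)^{-d-2}.$$

*Proof.* By scaling we may take $\tau=1$, with $\varepsilon$ replaced by an arbitrary number $\varepsilon'>0$. Since $\hat K$ is Schwartz, $|\partial_\xi^\gamma[\hat K(\varepsilon'\xi)]|\le C_\gamma|\xi|^{-|\gamma|}$ uniformly in $\varepsilon'$. So the symbol $\mathfrak a(\xi)=\xi\cdot(A+\hat K(\varepsilon'\xi)B)\xi$ satisfies
$$\mathfrak a(\xi)\ge\lambda|\xi|^2,\qquad |\partial^\gamma\mathfrak a(\xi)|\le C_\gamma|\xi|^{2-|\gamma|}.$$
It follows that $\chi(\xi)=\xi^\alpha(e^{-\mathfrak a(\xi)}-e^{-|\xi|^2})$ satisfies
$$|\partial^\gamma\chi(\xi)|\le C_{\alpha,\gamma}|\xi|^{2-|\gamma|}e^{-c|\xi|^2}$$
for every $\gamma$, including $\gamma=0$.

Decompose $\chi$ by a smooth dyadic partition of unity on $\mathbb R^d\setminus\{0\}$. By integration by parts, the piece supported in $|\xi|\asymp2^k$ has inverse Fourier transform bounded by
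$$C\,2^{k(d+2)}e^{-c4^k}(1+2^k|y|)^{-d-3}.$$
The sum over $k\in\mathbb Z$ is at most $C\min(1,|y|^{-d-2})$. The Gaussian term that we subtracted obeys the same bound. ∎

In what follows, a pair $(r,H)$ is called *admissible* if either $r\in[\varepsilon,1]$ and $H=J_r$, or $r=\varepsilon$ and $H=K_\varepsilon$. For such a pair put $\psi^{t,x}_\tau=G^{t,x}_\tau*H$. Lemma 2 and (9) give

$$
|\psi^{t,x}_\tau|\le C\theta_{r+\sqrt\tau},\qquad |\nabla\psi^{t,x}_\tau|\le\frac{C}{r+\sqrt\tau}\,\theta_{r+\sqrt\tau}. \tag{11}
$$

For the second bound, put the derivative on the factor with the larger scale.

## 3. The error equation

Let $\rho_t=\mu_t-\bar v_t$, so that $u-\bar u=K_\varepsilon*\rho$. We have the exact identity
$$F_\alpha:=c_\alpha(u)\mu-c_\alpha(\bar u)\bar v=\tilde A_\alpha\,\rho+\tilde B_\alpha\,(K_\varepsilon*\rho),$$
where
$$\tilde A_\alpha=c_\alpha(u),\qquad \tilde B_\alpha=\bar v\int_0^1(\partial_zc_\alpha)\big(\bar u+\vartheta(u-\bar u)\big)\,d\vartheta .$$
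Write $\Phi^i_s=\Phi(s,X^i_s,u_s(X^i_s))$. For deterministic $\varphi\in C^{1,2}_b$ that also lies in $C^1_tL^2\cap C_tH^2$, Itô's formula gives

$$
d\langle\rho_s,\varphi_s\rangle=\Big(\langle\rho_s,\partial_s\varphi_s\rangle+\sum_{|\alpha|\le2}(-1)^{|\alpha|}\langle F_\alpha,\partial^\alpha\varphi_s\rangle+\langle f_s,\varphi_s\rangle\Big)ds+\frac1N\sum_iw^i_s\nabla\varphi_s(X^i_s)\cdot\Phi^i_s\,dW^i_s. \tag{12}
$$

For $r\in[\varepsilon,1]$ put $h^r=J_r*\rho$, and write $h=h^\varepsilon$. Both $\rho$ and $F_\alpha$ are sums of a measure of bounded mass and a function bounded in $L^2\cap L^\infty$. So at all times we have the crude bound

$$
\|\partial^\beta h^r\|_p+\|\partial^\beta J_r*F_\alpha\|_p\le C\varepsilon^{-d-|\beta|}\qquad(|\beta|\le2,\ 2\le p\le\infty). \tag{13}
$$

Fix $\delta\in(0,1]$ and define the stopping time
$$S=\inf\{t\in[0,T]:\|h_t\|_\infty\ge\delta\},\qquad\inf\emptyset=\infty .$$
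The map $t\mapsto h_t$ is continuous in the supremum norm. We record two consequences of stopping, both valid at times $s<S$.

First, $J_\varepsilon*\mu_s=h_s+J_\varepsilon*\bar v_s\le C$. Since $\mu_s\ge0$, (9) yields

$$
\|\theta_{r'}*\mu_s\|_\infty+\|\theta_{r'}*\mu_s\|_1\le C\qquad\text{for all }r'\ge\varepsilon. \tag{14}
$$

Second, $u-\bar u=\kappa_\varepsilon*h$, so $[u-\bar u]_\varepsilon\le C\delta$. By (7) and the chain rule,
$$[\tilde A_\alpha-A_\alpha]_\varepsilon+[\tilde B_\alpha-B_\alpha]_\varepsilon\le C(\delta+\varepsilon).$$
Now split
$$F_\alpha=\big\{A_\alpha\rho+B_\alpha (K_\varepsilon*\rho)\big\}+\big\{(\tilde A_\alpha-A_\alpha)\rho+(\tilde B_\alpha-B_\alpha)(K_\varepsilon*\rho)\big\}.$$
To the first bracket apply the second estimate of Lemma 1 at scale $r$. To the second apply (8), and then the first estimate of Lemma 1 at scale $\varepsilon$. This gives

$$
J_r*F_\alpha=A_\alpha h^r+B_\alpha(K_\varepsilon*h^r)+E^r_\alpha,\qquad \|E^r_\alpha\|_p\le Cr\|h^r\|_p+C(\delta+\varepsilon)\|h\|_p. \tag{15}
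$$

Let $|||\cdot|||_p$ denote the norm of $L^p(\Omega\times\mathbb R^d)$, and set
$$n^r_p(t)=\sup_{s\le t}|||\mathbf 1_{\{s\le S\}}h^r_s|||_p .$$
This is finite by (13).

**Lemma 3 (Duhamel formula).** Let $(r,H)$ be admissible and $0\le t_0\le t\le T$. On the event $\{t\le S\}$,

$$
(H*\rho_t)(x)=(\psi^{t,x}_{t-t_0}*\rho_{t_0})(x)+M(x)+R(x), \tag{16}
$$

where
$$M(x)=-\frac1N\sum_i\int_{t_0}^t\mathbf 1_{\{s<S\}}\,w^i_s\,\nabla\psi^{t,x}_{t-s}(x-X^i_s)\cdot\Phi^i_s\,dW^i_s$$
and, for $2\le p\le\infty$,

$$
|||\mathbf 1_{\{t\le S\}}R|||_p\le C\int_{t_0}^t\frac{n^r_p(s)}{\sqrt{t-s}}\,ds+CL\big(r\,n^r_p(t)+(\delta+\varepsilon)n^\varepsilon_p(t)\big)+C\varepsilon^{\ell+2}. \tag{17}
$$

We use jointly measurable versions, and (16) holds $\mathbb P\otimes dx$-almost everywhere.

*Proof.* Let $\Gamma_\tau=G^{t,x}_\tau$ if $H=J_r$, and $\Gamma_\tau=G^{t,x}_\tau*\kappa_\varepsilon$ if $H=K_\varepsilon$. In both cases $\psi^{t,x}_\tau=\Gamma_\tau*J_r$. By Lemma 2, $|\partial^\alpha\Gamma_\tau|\le k_{\alpha,\tau}$ for functions $k_{\alpha,\tau}$ that **do not depend on $(t,x)$** and satisfy

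$$
\int k_{\alpha,\tau}\le C\tau^{-|\alpha|/2},\qquad\int|y|\,k_{\alpha,\tau}(y)\,dy\le C\tau^{-|\alpha|/2}(\sqrt\tau+\varepsilon)\qquad(|\alpha|\le2). \tag{18}
$$

We can therefore use Young's inequality in $x$, even though $\Gamma_\tau$ depends on $x$.

Fix $x$ and take $\varphi_s(y)=\psi^{t,x}_{t-s}(x-y)$ in (12), with $\psi^{t,x}_0=H$. This test function has the required regularity up to $s=t$. Indeed, $G^{t,x}_\tau$ is an approximate identity by Lemma 2, and all derivatives, including those in (10), can be placed on $H$.

Using (10), we obtain (16) with $R=\int_{t_0}^tR_s\,ds$. Here, with $\tau=t-s$ and with $F_\alpha,h^r,f$ evaluated at time $s$,
$$
\begin{aligned}
R_s(x)={}&\sum_{|\alpha|=2}\Big(\partial^\alpha\Gamma_\tau*\big[J_r*F_\alpha-A_\alpha(t,x)h^r-B_\alpha(t,x)K_\varepsilon*h^r\big]\Big)(x)\\
&+\sum_{|\alpha|\le1}(\partial^\alpha\Gamma_\tau*J_r*F_\alpha)(x)+(\Gamma_\tau*J_r*f)(x).
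\end{aligned}
$$
The last term has $L^p$ norm at most $C\varepsilon^{\ell+2}$, by (7). For the other terms we distinguish two ranges of $\tau$, separated by $\tau_0=\varepsilon^{d+\ell+4}$.

If $\tau<\tau_0$, move the derivatives from $\Gamma_\tau$ to $J_r$. Then (13) gives $\|R_s\|_p\le C\varepsilon^{-d-2}$. These times contribute at most $C\tau_0\varepsilon^{-d-2}=C\varepsilon^{\ell+2}$.

Suppose $\tau\ge\tau_0$. By (15), the square bracket equals
$$\big(A_\alpha(s,\cdot)-A_\alpha(t,x)\big)h^r+\big(B_\alpha(s,\cdot)-B_\alpha(t,x)\big)(K_\varepsilon*h^r)+E^r_\alpha .$$
At a point $y$, both coefficient differences are at most $C(|x-y|+\tau)$. We use (18) and (15) for these terms and for those with $|\alpha|\le1$. Since $\varepsilon\le r$ and $\tau\le T$, this gives
$$\|R_s\|_p\le\frac{C}{\sqrt\tau}\|h^r_s\|_p+\frac C\tau\big(r\|h^r_s\|_p+(\delta+\varepsilon)\|h_s\|_p\big)+C\varepsilon^{\ell+2}.$$
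Multiply by $\mathbf 1_{\{t\le S\}}\le\mathbf 1_{\{s\le S\}}$, take the $L^p(\Omega)$ norm, and integrate in $s$. The integral of $1/\tau$ over $\tau_0\le\tau\le T$ is at most $CL$, so (17) follows. ∎

## 4. Moment bounds and removal of the stopping time

We use two standard inequalities, valid for $p\ge2$ with an absolute constant $C$.

- For a continuous martingale $Z$ starting at zero, $\|Z_t\|_{L^p}\le C\sqrt p\,\|\langle Z\rangle_t^{1/2}\|_{L^p}$. This is the Burkholder–Davis–Gundy (BDG) inequality with the sharp order of its constant [15].
- For independent centred variables $Z_i$, Rosenthal's inequality in the form of [16, Theorem 4.1] gives
$$\Big\|\sum Z_i\Big\|_{L^p}\le C\sqrt p\,\Big(\sum\mathbb EZ_i^2\Big)^{1/2}+Cp\Big(\sum\mathbb E|Z_i|^p\Big)^{1/p}.$$

Put $\eta_r=(Nr^d)^{-1/2}$, so that $\eta_r\le\eta$ for $r\ge\varepsilon$.

**Lemma 4.** Let $M$ be as in Lemma 3 and let $I(x)=(\psi^{t,x}_t*\rho_0)(x)$. For $2\le p\le\eta^{-2}$,
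$$|||M|||_p+|||I|||_p\le C\sqrt p\,\eta_r .$$
Moreover, $\mathbb E\|M\|_2^4\le C\eta_r^4$.

*Proof.* Keep $t$ fixed in the integrand, and let $\langle M(x)\rangle$ be the total quadratic variation of the stochastic integral. By (11) and (9),
$$\langle M(x)\rangle\le\frac CN\int_{t_0}^t\mathbf 1_{\{s<S\}}\,(r+\sqrt{t-s})^{-d-2}\,(\theta_{r+\sqrt{t-s}}*\mu_s)(x)\,ds .$$
We have $\int_0^\infty(r+\sqrt\tau)^{-d-2}d\tau=Cr^{-d}$. Hence (14) gives, almost surely,
$$\|\langle M(\cdot)\rangle\|_\infty+\|\langle M(\cdot)\rangle\|_1\le C\eta_r^2 .$$
The same bound then holds in $L^{p/2}$. Applying BDG for each $x$ and integrating in $x$ bounds $|||M|||_p$. The $L^1$ bound and BDG in the Hilbert space $L^2(\mathbb R^d)$ give the fourth-moment bound.

Since $\bar v_0=v_0$, we have $I(x)=\sum_iZ_i(x)$, where $Z_i(x)$ is $N^{-1}\psi^{t,x}_t(x-X^i_0)$ minus its mean. By (11) and (9),
$$\sum_i\mathbb EZ_i(x)^2\le C\eta_r^2\,(\theta_{r+\sqrt t}*v_0)(x),\qquad\int\sum_i\mathbb E|Z_i(x)|^p\,dx\le C^p\eta_r^{2p-2}.$$
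As $v_0\in L^1\cap L^\infty$, Rosenthal's inequality gives $|||I|||_p\le C(\sqrt p\,\eta_r+p\,\eta_r^{2-2/p})$. Finally, $\eta_r\le p^{-1/2}$ implies $p\,\eta_r^{2-2/p}\le p^{1/p}\sqrt p\,\eta_r\le2\sqrt p\,\eta_r$. ∎

**Proposition 5.** There are $c_0\in(0,1]$ and $C_1\ge1$ such that, if $(\delta+\sqrt\varepsilon)L\le c_0$ and $2\le p\le\eta^{-2}$, then

$$
n^\varepsilon_p(T)\le C_1\big(\sqrt p\,\eta+\varepsilon^{\ell+2}\big), \tag{19}
$$

$$
n^{\sqrt\varepsilon}_2(T)\le C\big(\varepsilon^{d/4}+(\delta+\varepsilon)L\big)\eta+C\varepsilon^{\ell+2}. \tag{20}
$$

*Proof.* Lemmas 3 and 4, with $H=J_r$ and $t_0=0$, give
$$n^r_p(t)\le C\big(\sqrt p\,\eta_r+\varepsilon^{\ell+2}\big)+C\int_0^t\frac{n^r_p(s)}{\sqrt{t-s}}\,ds+CL\big(r\,n^r_p(t)+(\delta+\varepsilon)n^\varepsilon_p(t)\big).$$
We could take the supremum over earlier times on the left because the right side is nondecreasing in $t$.

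For $r=\varepsilon$ and $c_0$ small, the last term is absorbed into the left side. Iterating the resulting inequality once removes the singularity of the kernel, and Gronwall's lemma gives (19).

For $r=\sqrt\varepsilon$ and $p=2$, absorb $CLr\,n^r_2(t)$, bound $n_2^\varepsilon$ by (19), and argue in the same way. Since $\eta_{\sqrt\varepsilon}=\varepsilon^{d/4}\eta$, we obtain (20). ∎

Given $q\ge4$, we now choose

$$
p_*=(q+3d+9)\log N,\qquad\delta=4eC_1\big(\sqrt{p_*}\,\eta+\varepsilon^{\ell+2}\big). \tag{21}
$$

Take $C_0$ large and $\varepsilon_0$ small. Then (5) implies $(\delta+\sqrt\varepsilon)L\le c_0$ and $2\le p_*\le\eta^{-2}$. It also implies $\varepsilon^{-d}\le N$ and makes $N$ as large as we need. Note that $\delta\ge N^{-1/2}$.

**Proposition 6.** With these choices, $\mathbb P(S\le T)\le N^{-q}$.

*Proof.* From the definition of $h$ and the bound $\varepsilon^{-d-1}\le N^2$,
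$$\|\nabla h_t\|_\infty\le CN^2,\qquad\|h_t-h_s\|_\infty\le CN^2\Big(|t-s|+\max_i|X^i_t-X^i_s|\Big).$$
Let $t_k=kTN^{-8}$ for $0\le k\le N^8$. Let $\mathcal E$ be the event that $|X^i_t-X^i_{t_k}|\le N^{-3}$ for all $i$, all $k<N^8$ and all $t\in[t_k,t_{k+1}]$. The coefficients are bounded, so the exponential martingale inequality gives $\mathbb P(\mathcal E^c)\le CN^9e^{-cN^2}$.

On $\mathcal E\cap\{S\le T\}$, choose $k$ with $t_k\le S\le t_{k+1}$. Then
$$\|h_{t_k}\|_\infty\ge\|h_S\|_\infty-C/N\ge\delta/2 .$$
So $|h_{t_k}|\ge\delta/4$ on a ball of radius $c\delta N^{-2}$. For large $N$ this ball has volume at least $N^{-3d}$, and hence
$$\mathbf 1_{\{t_k\le S\}}\|h_{t_k}\|_{p_*}^{p_*}\ge N^{-3d}(\delta/4)^{p_*}.$$
By (19), (21) and Markov's inequality, for each fixed $k$ this has probability at most $N^{3d}e^{-p_*}=N^{-q-9}$. Summing over $k$,
$$\mathbb P(S\le T)\le N^{-q-1}+CN^9e^{-cN^2}\le N^{-q}.\qquad∎$$

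## 5. Proofs of the theorems

### Proof of Theorem 1

Recall that $u-\bar u=\kappa_\varepsilon*h$, and that $\bar u-v$ is controlled by (7).

**(a)** On $\{S>T\}$ we have $\sup_t\|u_t-v_t\|_\infty\le C\delta+C\varepsilon^\ell$. Now use (21) and Proposition 6.

**(b)** We always have $\|u_t-\bar u_t\|_2^2\le C\varepsilon^{-d}$. Therefore

$$
\mathbb E\big[\mathbf 1_{\{S\le T\}}\|u_t-\bar u_t\|_2^2\big]\le C\varepsilon^{-d}N^{-4}=C\eta^2N^{-3}. \tag{22}
$$

On the complementary event, use (19) with $p=2$. Together with (7), this proves (b).

**(c)** The coefficients $\Phi(v),g(v),\Lambda(v)$ are Lipschitz in $x$, with constants independent of $\varepsilon$. BDG and Gronwall's lemma bound the left side of (c) by
$$C\int_0^T\mathbb E\,|(u_s-v_s)(X^1_s)|^2\,ds\le C\varepsilon^{2\ell}+C\int_0^T\mathbb E\langle\mu_s,|u_s-\bar u_s|^2\rangle\,ds .$$
Here we used (7), exchangeability and $w^i\ge c$.

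By Cauchy–Schwarz, $|u_s-\bar u_s|^2\le C\,\theta_\varepsilon*h_s^2$. For $s<S$, (14) then gives
$$\langle\mu_s,|u_s-\bar u_s|^2\rangle\le C\int h_s^2\,(\theta_\varepsilon*\mu_s)\,dx\le C\|h_s\|_2^2 .$$
By (19), this event contributes at most $C(\eta^2+\varepsilon^{2\ell+4})$. The event $\{S\le s\}$ contributes at most $C\varepsilon^{-2d}N^{-4}\le C\eta^2$. ∎

Letting $N\to\infty$ in (b) and (c), with $\varepsilon=N^{-1/(2d)}$, the law of large numbers gives $\mathbb E[V^1_t\varphi(Y^1_t)]=\int\varphi\,v_t$ for $\varphi\in C_c^\infty$. So $(Y^1,v)$ solves the unregularized McKean equation (1.3) of [1], and (c) is propagation of chaos towards this solution.

### Proof of Theorem 2

Take $q=4$ in (21). The hypothesis gives $\delta L\to0$. Fix $t>0$ and, for $\varepsilon<t$, apply Lemma 3 with $H=K_\varepsilon$ and $t_0=t-\varepsilon$.

**Step 1: only the martingale term matters.** By (17) and (19),
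$$|||\mathbf 1_{\{t\le S\}}R|||_2\le C\big(\sqrt\varepsilon+(\delta+\varepsilon)L\big)\,n_2^\varepsilon(T)+C\varepsilon^{\ell+2}=o(\eta+\varepsilon^\ell).$$
Since $\rho_{t_0}=P(\sqrt\varepsilon\,\partial)h^{\sqrt\varepsilon}_{t_0}$, the first term on the right of (16) equals
$$\Big(\big(P(\sqrt\varepsilon\,\partial)G^{t,x}_{\varepsilon}\big)*K_\varepsilon*h^{\sqrt\varepsilon}_{t_0}\Big)(x).$$
Lemma 2 with $\tau=\varepsilon$ gives $|P(\sqrt\varepsilon\,\partial)G^{t,x}_\varepsilon|\le C\theta_{\sqrt\varepsilon}$. On $\{t\le S\}$ this term therefore has $|||\cdot|||_2$ norm at most $Cn_2^{\sqrt\varepsilon}(T)$, which is $o(\eta+\varepsilon^\ell)$ by (20).

On $\{S<t\}$ we use (22) and
$$\mathbb E\big[\mathbf 1_{\{S<t\}}\|M\|_2^2\big]\le\mathbb P(S\le T)^{1/2}\big(\mathbb E\|M\|_2^4\big)^{1/2}\le CN^{-2}\eta^2 .$$
Together with (7), these estimates show
$$|||u_t-v_t-\varepsilon^\ell b_t-M|||_2=o(\eta+\varepsilon^\ell).$$
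The function $b_t$ is deterministic, $M$ is centred, and $|||M|||_2=O(\eta)$. Hence

$$
\mathbb E\|u_t-v_t\|_2^2=\varepsilon^{2\ell}\|b_t\|_2^2+\mathbb E\|M\|_2^2+o(\eta^2+\varepsilon^{2\ell}). \tag{23}
$$

**Step 2: the variance.** Let $\Psi^x_\tau$ have Fourier transform
$$\hat K(\xi)\exp\big(-\tau\,\xi\cdot(A(t,x)+\hat K(\xi)B(t,x))\xi\big).$$
It does not depend on $\varepsilon$, and $\psi^{t,x}_{\varepsilon^2\tau}(y)=\varepsilon^{-d}\Psi^x_\tau(y/\varepsilon)$.

Apply Itô's isometry and exchangeability, and substitute $s=t-\varepsilon^2\tau$ and $x=X^1_s+\varepsilon y$. With $a_s=a(s,X^1_s,u_s(X^1_s))$, we get
$$\frac{\mathbb E\|M\|_2^2}{\eta^2}=2\int_0^{1/\varepsilon}\!\!\int_{\mathbb R^d}\mathbb E\Big[\mathbf 1_{\{s<S\}}(w^1_s)^2\,\nabla\Psi_\tau^{X^1_s+\varepsilon y}(y)\cdot a_s\nabla\Psi_\tau^{X^1_s+\varepsilon y}(y)\Big]dy\,d\tau .$$
As before, the gradient does not act on the superscript. By (11), the quantity inside the expectation is at most $C(1+\sqrt\tau)^{-2}\theta_{1+\sqrt\tau}(y)^2$. This bound is integrable on $(0,\infty)\times\mathbb R^d$.

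Fix $(\tau,y)$. By Theorem 1(a), Theorem 1(c) and Proposition 6,
$$\big(\mathbf 1_{\{s<S\}},\,X^1_s,\,w^1_s,\,a_s\big)\longrightarrow\big(1,\,Y^1_t,\,V^1_t,\,A(t,Y^1_t)\big)\quad\text{in probability}.$$
Also, $x\mapsto\nabla\Psi^x_\tau(y)$ is continuous. Dominated convergence and Plancherel's theorem give
$$\frac{\mathbb E\|M\|_2^2}{\eta^2}\longrightarrow2\,\mathbb E\Big[(V^1_t)^2\int_0^\infty\!\!\int\hat K(\xi)^2\,(\xi\cdot A\xi)\,e^{-2\tau\,\xi\cdot(A+\hat K(\xi)B)\xi}\,\frac{d\xi}{(2\pi)^d}\,d\tau\Big],$$
with $A$ and $B$ evaluated at $(t,Y^1_t)$. Integrating in $\tau$ yields (6).

Letting $|\xi|\to\infty$ in (A3) shows that $A\ge\lambda I$. The quotient in (6) is therefore bounded above and below by positive constants, so $0<\sigma_t^2<\infty$. With (23), this proves the theorem. ∎

### Proof of Theorem 3

Let $(Y^\varepsilon,u^\varepsilon)$ solve (3), and replace $\mu_t$ by the deterministic measure
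$$\langle\mu^\varepsilon_t,\varphi\rangle=\mathbb E\Big[\varphi(Y^\varepsilon_t)\exp\int_0^t\Lambda(s,Y^\varepsilon_s,u^\varepsilon_s(Y^\varepsilon_s))\,ds\Big].$$
It is nonnegative, has bounded mass, and satisfies $u^\varepsilon=K_\varepsilon*\mu^\varepsilon$. By Itô's formula, $\rho=\mu^\varepsilon-\bar v$ satisfies (12) without the martingale term, and $\rho_0=0$. Since the coefficients are bounded, $\|h_t-h_s\|_\infty\le C\varepsilon^{-d-1}|t-s|^{1/2}$.

These are the only properties of $\mu$ used in Section 3. So Lemma 3 holds with $M=0$, and for $t_0=0$ its initial term vanishes.

Take $\delta=\varepsilon$, with $\varepsilon$ small. The absorption and Gronwall argument of Proposition 5 now has no noise term, and hence no restriction on $p$. It gives
$$\sup_{t\le S\wedge T}\|h_t\|_p\le C\varepsilon^{\ell+2},\qquad2\le p\le\infty .$$
For small $\varepsilon$ the right side is less than $\delta$. Taking $p=\infty$ and using continuity, we conclude that $S=\infty$. Finally $u^\varepsilon-\bar u=\kappa_\varepsilon*h$, and (7) completes the proof. ∎
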